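\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ag}{\mathcal{A}_g}
\newcommand{\Fg}{\mathcal{F}_g}
\newcommand{\Hg}{\mathcal{H}_g}
\newcommand{\Sg}{\mathcal{S}_g}
\newcommand{\rM}{\mathrm{M}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\defterm}[1]{\textbf{#1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Tr}{Tr}
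\DeclareMathOperator{\Trd}{Trd}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\numberwithin{equation}{section}

\title[Lattices with skew-Hermitian forms]{A short proof of the Daw--Orr theorem on lattices with skew-Hermitian forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Daw and Orr showed that a lattice with a skew-Hermitian form over a division algebra of Albert type I or~II contains an ``orthogonal'' basis whose index and pairings are polynomially bounded in terms of discriminants. We give a short proof that uses only Minkowski's second theorem and linear algebra. It has explicit constants, and it covers all four Albert types and Hermitian forms at once. Separately, we give a direct proof of their application to the Zilber--Pink conjecture for curves in~$\Ag$.
\end{abstract}

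\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this paper is to simplify the proof of the main theorem of Daw and Orr \cite[Theorem~1.2]{DO23}, an effective Gram--Schmidt process for lattices over division algebras. Daw and Orr developed that theorem in order to prove cases of the Zilber--Pink conjecture. In a final, independent section we give a short proof of this application as well.

\subsection{Orthogonal bases over division algebras}

The class index lemma of Masser and W\"ustholz \cite{MW95} says that a lattice over an order~$R$ in a division algebra has a free submodule whose index is at most a power of $\abs{\disc(R)}$. When the lattice carries a form, one would like the generators of this submodule to be orthogonal. Daw and Orr achieved this for skew-Hermitian forms over algebras of Albert types I and~II. Bhatta \cite[Theorem~1.8]{Bha25} treated types III and~IV by further arguments adapted to those types.

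Let $D$ be a finite-dimensional division $\QQ$-algebra, with reduced trace $\Trd = \Trd_{D/\QQ}$. Let $\dag$ be a \defterm{positive involution} of~$D$, meaning that $\abs{a}_D^2 = \Trd(aa^\dag)$ is a positive definite quadratic form. For $\varepsilon = \pm 1$, an \defterm{$\varepsilon$-Hermitian form} on a left $D$-vector space $V$ is a $\QQ$-bilinear map $\psi \colon V \times V \to D$ with
\[ \psi(ax,by) = a\,\psi(x,y)\,b^\dag, \qquad \psi(y,x) = \varepsilon\,\psi(x,y)^\dag. \]
We speak of the \defterm{alternating case} when $\varepsilon = -1$ and $\dag$ is the identity. Following \cite{DO23}, a basis $v_1, \dotsc, v_m$ is \defterm{weakly unitary} if distinct basis vectors are orthogonal. It is \defterm{weakly symplectic} if $\psi(v_i,v_j)$ can be non-zero only when $\{i,j\}$ is one of $\{1,2\}, \{3,4\}, \dotsc$.

\begin{theorem} \label{main}
Let $D$ be a division $\QQ$-algebra of dimension~$k$ with a positive involution. Let $\psi$ be a non-degenerate $\varepsilon$-Hermitian form on a left $D$-vector space $V$ of dimension $m \geq 1$. Suppose that $L \subset V$ is a full $\ZZ$-lattice on which $\Trd \psi$ takes integer values, and that $R \subset D$ is an order with $RL \subset L$.

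Then $V$ has a $D$-basis $v_1, \dotsc, v_m$ with the following properties:
\begin{enumerate}[(i)]
\item each $v_i$ lies in~$L$;
\item the basis is weakly symplectic in the alternating case, and weakly unitary in all other cases;
\item $[L : \sum_i Rv_i] \leq (2k^3m)^{km(m+1)/4} \, \abs{\disc(R)}^{m(m+1)/2} \, \abs{\disc(L)}^{(m-1)/2}$;
\item $\abs{\psi(v_i,v_j)}_D \leq (2k^3m)^{m(m+1)/2} \, \abs{\disc(R)}^{m(m+1)/k} \, \abs{\disc(L)}^{m/k}$ for all $i,j$.
\end{enumerate}
\end{theorem}

To recover \cite[Theorem~1.2]{DO23}, take $\varepsilon = -1$ and $R = \Stab_D(L)$. A positive involution of a totally real field is the identity, while an involution of a quaternion algebra is not. So (ii) gives a weakly symplectic basis for type~I and a weakly unitary basis for type~II, as required. Bhatta's extension follows in the same way.

The exponents have the same order of growth in~$m$ as those in \cite[Proposition~4.5]{DO23}. Several are larger by a constant factor. On the other hand, for type~II the exponent of $\abs{\disc(L)}$ in (iii) drops from $7km/2 + (m-1)/2$ to $(m-1)/2$.

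\subsection{Application to the Zilber--Pink conjecture}

Write $\Ag$ for the moduli space of principally polarised abelian varieties of dimension~$g$, and $A_s$ for the abelian variety attached to $s \in \Ag(\CC)$. A curve in $\Ag$ is \defterm{Hodge generic} if no proper special subvariety contains it.

\begin{theorem} \label{zp}
Let $g \geq 3$ and let $C \subset \Ag$ be an irreducible Hodge generic algebraic curve, defined over a finitely generated field $F \subset \CC$. Let $\Sigma$ be any set of points $s \in \Ag(\CC)$ with $\End(A_s) \neq \ZZ$. Suppose that there are $c_1, c_2 > 0$ such that
\[ \# \Aut(\CC/F) \cdot s \geq c_1 \abs{\disc(\End(A_s))}^{c_2} \quad \text{for all } s \in C \cap \Sigma. \]
Then $C \cap \Sigma$ is finite.
\end{theorem}

When $\Sigma$ consists of the points whose endomorphism algebra has type I or~II and is not~$\QQ$, this is \cite[Theorem~1.3]{DO23}, with the same hypothesis on Galois orbits. Types III and~IV are \cite[Theorem~1.1]{Bha25}. Reductions of the Zilber--Pink conjecture to Galois bounds in greater generality are reported in the introduction of \cite{PMH26}, so we make a claim only for the brevity of the proof.

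\subsection{Proof strategy and earlier work}

The outline of the proof of Theorem~\ref{main} is that of \cite{DO23}: choose a norm adapted to~$\psi$, find short vectors with non-zero pairing, and pass to an orthogonal complement. The use of a permutation in Lemma~\ref{pair} and the estimate in Lemma~\ref{complement} also come from that paper, and both are proved again here. Four changes shorten the argument.

\begin{enumerate}[(1),itemsep=2pt]
\item The hard case in \cite{DO23} arises when $D$ has type~II and the short vector $x$ is isotropic. There a plane containing $x$ is split off and diagonalised. This requires quaternion identities, a small skew element multiplying the dual of $R$ into~$R$ (constructed through conductors and ideal norms), and a comparison of $R$ with $R^\dag$. We need none of these. For isotropic~$x$, the function $a \mapsto \psi(y+ax,y+ax)$ is affine, and rounding one of its zeros to an element of $R$ gives a small non-zero value. A step of this kind is classical for indefinite quadratic forms over~$\ZZ$; compare \cite[Ch.~9]{Cas78}.

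\item A single lemma about bilinear forms on $\ZZ$-lattices supplies both the short vectors of $L$ and the short elements of $R$ used in the rounding. It replaces Minkowski's theorem over~$D$ and Hall's marriage theorem. Its application to $R$ carries over the argument given for rings of integers in \cite[Theorem~3.1]{BST20}.

\item The adapted norm is obtained by polar decomposition, which is the classical construction of a majorant. Neither normal forms over $D \otimes \RR$ nor Albert's classification are used.

\item The induction carries one product inequality, from which both (iii) and~(iv) are read off.
\end{enumerate}

Theorem~\ref{zp} is proved, as in \cite{DO23}, by the Pila--Zannier method. The difference is that we count matrices of single endomorphisms in place of parameters for special subvarieties. Their heights can be bounded directly, by the argument with gaps that underlies the Siegel property and its quantitative form in \cite{Orr18}. This avoids sections 5 to~7 of \cite{DO23} and the quantitative reduction theory of \cite{DO22}.

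\subsection{Outline of the paper}

Sections \ref{sec:algebras} and~\ref{sec:forms} contain three lemmas each, on algebras and on forms respectively. Section~\ref{sec:proof} completes the proof of Theorem~\ref{main}. Section~\ref{sec:zp} proves Theorem~\ref{zp}.

\subsection{Notation}

For an order $R$ with $\ZZ$-basis $(r_i)$, we put $\disc(R) = \det(\Tr(r_ir_j))$, where $\Tr$ is the trace of the regular representation. This is a non-zero integer. For a finitely generated subgroup $M \subset V$ with $\ZZ$-basis $(e_i)$, we put $\disc(M) = \det(\Trd\psi(e_i,e_j))$. In sections \ref{sec:algebras} to~\ref{sec:proof}, the data $D$, $\dag$, $\varepsilon$ and~$R$ are fixed, and we abbreviate
\[ k = \dim_\QQ D, \qquad \delta = \abs{\disc(R)}, \qquad \Delta(M) = \abs{\disc(M)}. \]

\section{Division algebras} \label{sec:algebras}

This section shows that $D$ is spanned by short elements of~$R$. The lemma on Euclidean lattices used for this will later be applied to $L$ as well.

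\subsection{Short vectors with non-zero pairing}

Let $\Lambda$ be a full lattice in a Euclidean space of dimension~$n$. By Minkowski's second theorem \cite[Ch.~VIII]{Cas59}, the product of its successive minima is at most $2^n \covol(\Lambda)$ divided by the volume of the unit ball. That ball contains a cube of side $2/\sqrt{n}$. Hence there are linearly independent $e_1, \dotsc, e_n \in \Lambda$ with
\begin{equation} \label{minkowski}
\abs{e_1} \dotsm \abs{e_n} \leq n^{n/2} \covol(\Lambda).
\end{equation}

\begin{lemma} \label{pair}
For any non-degenerate bilinear form $\beta$ on $\Lambda \otimes \QQ$, there are $x, y \in \Lambda$ with $\beta(x,y) \neq 0$ and $\abs{x}\abs{y} \leq n \covol(\Lambda)^{2/n}$.
\end{lemma}

\begin{proof}
Since $\det(\beta(e_i,e_j)) \neq 0$, some permutation $\sigma$ has $\beta(e_i,e_{\sigma(i)}) \neq 0$ for all~$i$. By \eqref{minkowski}, the $n$ numbers $\abs{e_i}\abs{e_{\sigma(i)}}$ have product at most $n^n \covol(\Lambda)^2$. Take the smallest of them.
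\end{proof}

\subsection{The norm on the algebra}

We give $D_\RR = D \otimes \RR$ the inner product $\ip{a}{b} = \Trd(ab^\dag)$. Recall that $\Trd(a)$ is the sum of the roots of the reduced characteristic polynomial $\chi_a \in \QQ[t]$. The characteristic polynomial of left multiplication by $a$ on $D$ is $\chi_a^d$, where $d^2$ is the dimension of $D$ over its centre \cite[sec.~9]{Rei75}. We have $\Trd(ab) = \Trd(ba)$ and $\Trd(a^\dag) = \Trd(a)$. It follows that $\abs{a^\dag}_D = \abs{a}_D$, and that left multiplication by $a^\dag$ is adjoint to left multiplication by~$a$.

\begin{lemma} \label{submult}
Let $V$ be a finite-dimensional left $D$-vector space. Suppose that $V_\RR$ has an inner product for which $a^\dag$ is adjoint to~$a$, for every $a \in D$. Then $\abs{ax} \leq \abs{a}_D \abs{x}$ for all $a \in D$ and $x \in V_\RR$. In particular, $\abs{ab}_D \leq \abs{a}_D\abs{b}_D$.
\end{lemma}

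\begin{proof}
The operator $a^\dag a$ on $V_\RR$ is positive semi-definite. Its characteristic polynomial is a power of $\chi_{a^\dag a}$, because $V \cong D^m$ for some~$m$. So the roots of $\chi_{a^\dag a}$ are non-negative, and each eigenvalue is at most their sum $\abs{a}_D^2$.
\end{proof}

\subsection{Short elements of an order}

The linear map $\dag$ has determinant $\pm 1$, and $\Tr = d \Trd$. So for a $\ZZ$-basis $(r_i)$ of~$R$,
\begin{equation} \label{covolR}
\covol(R)^2 = \det(\Trd(r_ir_j^\dag)) = \abs{\det(\Trd(r_ir_j))} = d^{-k}\delta \leq \delta.
\end{equation}

\begin{lemma} \label{span}
The elements of $R$ of length at most $\rho = k\delta^{1/k}$ span $D$ over~$\QQ$.
\end{lemma}

\begin{proof}
Let $\ell \colon D \to \QQ$ be a non-zero linear map. As $D$ is a division algebra, the bilinear form $(a,b) \mapsto \ell(ab)$ is non-degenerate. Lemma~\ref{pair} and \eqref{covolR} give $a, b \in R$ with $\ell(ab) \neq 0$ and $\abs{ab}_D \leq \abs{a}_D\abs{b}_D \leq \rho$. Thus no hyperplane contains all the elements in question.
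\end{proof}

\section{Hermitian and skew-Hermitian forms} \label{sec:forms}

This section constructs the adapted norm and proves two estimates for discriminants. Let $V$, $\psi$ and $L$ be as in Theorem~\ref{main}, and put $\phi = \Trd \psi$. Then
\[ \phi(y,x) = \varepsilon\phi(x,y), \qquad \phi(ax,y) = \Trd(a\psi(x,y)) = \phi(x,a^\dag y). \]
The trace form of $D$ is non-degenerate, so a $D$-subspace $W \subset V$ has the same orthogonal complement $W^\perp$ for $\phi$ as for~$\psi$. In particular, $\phi$ is non-degenerate and $\Delta(L) \geq 1$.

\subsection{An adapted norm}

\begin{lemma} \label{norm}
There is an inner product on $V_\RR$ for which $\covol(L)^2 = \Delta(L)$ and $\abs{\psi(x,y)}_D \leq \abs{x}\abs{y}$ for all $x, y \in V$.
\end{lemma}

\begin{proof}
Identifying $V$ with $D^m$ gives an inner product $\ip{\cdot}{\cdot}_0$ for which $a^\dag$ is adjoint to~$a$. Write $\phi(x,y) = \ip{Ax}{y}_0$. The operator $A$ is invertible, commutes with~$D$, and has adjoint $A^* = \varepsilon A$. Let $P$ be the positive square root of $A^*A$. It is a polynomial in~$A$, so it commutes with $A$ and with~$D$. Put
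\[ \ip{x}{y} = \ip{Px}{y}_0, \qquad J = P^{-1}A. \]
For this new inner product, $a^\dag$ is still adjoint to~$a$, the map $J$ is an isometry, and $\phi(x,y) = \ip{Jx}{y}$. Hence $\Delta(L) = \abs{\det J}\covol(L)^2 = \covol(L)^2$ and $\abs{\phi(x,y)} \leq \abs{x}\abs{y}$. Finally, if $b = \psi(x,y)$, then Lemma~\ref{submult} gives
\[ \abs{b}_D^2 = \phi(b^\dag x, y) \leq \abs{b}_D \abs{x}\abs{y}. \qedhere \]
\end{proof}

\subsection{Blocks and discriminants}

Put $r = 2$ in the alternating case and $r = 1$ otherwise. When $r = 1$, a \defterm{block} is a vector $v$ whose \defterm{value} $b = \psi(v,v)$ is non-zero. When $r = 2$, a block is a pair $(x,y)$ whose value $b = \psi(x,y)$ is non-zero. In the latter case every vector is isotropic, so $x$ and $y$ are linearly independent over~$D$. In both cases the \defterm{weight} of the block is
\[ w = \delta \abs{b}_D^k. \]

\begin{lemma} \label{block}
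If $M$ is the $R$-module generated by a block of weight $w$ contained in~$L$, then $1 \leq \Delta(M) \leq w^r$.
\end{lemma}

\begin{proof}
Let $(r_i)$ be a $\ZZ$-basis of $R$, and let $G$ be the matrix with entries $\Trd(r_ibr_j^\dag) = \ip{r_ib}{r_j}$. The Gram matrix of $\phi$ on $M$ is $G$ if $r=1$, and $\bigl(\begin{smallmatrix} 0 & G \\ -G^t & 0 \end{smallmatrix}\bigr)$ if $r=2$. Now $\det G$ equals $\covol(R)^2$ times the determinant of the map $a \mapsto ab$ on~$D$. This map is invertible and has operator norm at most $\abs{b}_D$. So $0 < \abs{\det G} \leq w$ by \eqref{covolR}, and $\Delta(M) = \abs{\det G}^r$ is an integer because $M \subset L$.
\end{proof}

\begin{lemma} \label{complement}
Let $M \subset L$ be a subgroup with $\Delta(M) \neq 0$, and let $L'$ be its orthogonal complement in $L$ with respect to~$\phi$. Then $\Delta(L') \leq \Delta(M)\Delta(L)$.
\end{lemma}

\begin{proof}
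The map $L \to \Hom(M,\ZZ)$ induced by $\phi$ has kernel~$L'$, and it sends $M$ onto a subgroup of index $\Delta(M)$. Hence $[L : M \oplus L'] \leq \Delta(M)$, and
\[ \Delta(M)\Delta(L') = [L : M \oplus L']^2 \Delta(L) \leq \Delta(M)^2\Delta(L). \qedhere \]
\end{proof}

\section{Proof of Theorem~\ref{main}} \label{sec:proof}

We first find one block of small weight, and then repeat the construction in its orthogonal complement. Put
\[ K = (2k^3m)^k \delta^2. \]

\subsection{The first block}

\begin{lemma} \label{first}
The lattice $L$ contains a block of weight at most $K\Delta(L)^{1/m}$.
\end{lemma}

\begin{proof}
Let $B = km\,\Delta(L)^{1/km}$ and $\rho = k\delta^{1/k}$. Since $\delta(2k\rho B)^k = K\Delta(L)^{1/m}$, we need a block whose value has length at most $2k\rho B$.

Apply Lemma~\ref{pair} to $L$ and~$\phi$, with the norm from Lemma~\ref{norm}. We obtain $x, y \in L$ with $b = \psi(x,y) \neq 0$ and $\abs{x}\abs{y} \leq B$. We may assume that $\abs{x} \leq \abs{y}$. Then
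\[ \abs{b}_D \leq B, \qquad \abs{\psi(x,x)}_D \leq B. \]
In the alternating case, $(x,y)$ is the required block. Otherwise, $x$ is the required block unless $\psi(x,x) = 0$.

Suppose then that we are not in the alternating case and that $\psi(x,x) = 0$. Define a $\QQ$-linear map $T \colon D \to D$ by $T(a) = ab + \varepsilon(ab)^\dag$. It is non-zero, because $Db = D$ and the identity $c + \varepsilon c^\dag = 0$ holds for all $c \in D$ only in the alternating case. The element $a_0 = -\frac12 \psi(y,y)b^{-1}$ satisfies $T(a_0) = -\psi(y,y)$. Hence, for every $a \in D$,
\[ \psi(y+ax,\,y+ax) = \psi(y,y) + T(a) = T(a-a_0). \]

By Lemma~\ref{span}, $D$ has a $\QQ$-basis $u_1, \dotsc, u_k \in R$ with $\abs{u_i}_D \leq \rho$. Number it so that $T(u_1) \neq 0$. Rounding up the coordinates of $a_0$ in this basis gives $a \in R$ with $a - a_0 = \sum t_iu_i$ and $0 \leq t_i < 1$. After replacing $a$ by $a - u_1$ if necessary, we have $T(a-a_0) \neq 0$, and still $\abs{t_i} \leq 1$ for all~$i$. The vector $v = y + ax$ lies in $L$ and satisfies
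\[ 0 < \abs{\psi(v,v)}_D \leq 2\abs{a-a_0}_D\abs{b}_D \leq 2k\rho B. \qedhere \]
\end{proof}

\subsection{The induction}

\begin{proposition} \label{induction}
There are mutually orthogonal blocks in $L$ which together form a $D$-basis of~$V$, and whose weights $w_1, \dotsc, w_s$ satisfy
\begin{equation} \label{product}
(w_1 \dotsm w_s)^r \leq K^{m(m+1)/2} \Delta(L)^m.
\end{equation}
\end{proposition}

\begin{proof}
We use induction on~$m$, writing $\Delta = \Delta(L)$. Take a block of weight $w_1 \leq K\Delta^{1/m}$ from Lemma~\ref{first}, and let $W$ be its $D$-span. The form is non-degenerate on~$W$, so $V = W \oplus W^\perp$. The lattice $L' = L \cap W^\perp$ is stable under~$R$, and Lemmas \ref{block} and~\ref{complement} give
\[ \Delta(L') \leq w_1^r \Delta \leq K^r\Delta^{1+r/m}. \]
Apply the inductive hypothesis to $L' \subset W^\perp$, taking no further blocks if $m = r$. Since $K$ increases with~$m$, we obtain
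\begin{align*}
(w_1 \dotsm w_s)^r
  &\leq \bigl(K\Delta^{1/m}\bigr)^r \, K^{(m-r)(m-r+1)/2} \, \bigl(K^r\Delta^{1+r/m}\bigr)^{m-r} \\
  &= K^{m(m+1)/2 - r(r-1)/2} \, \Delta^{m - r(r-1)/m}.
\end{align*}
This implies \eqref{product}, because $K, \Delta \geq 1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
List the vectors of these blocks in order as $v_1, \dotsc, v_m$. Then (i) and~(ii) hold. Let $M_j$ be the $R$-module generated by the $j$-th block, and let $b_j$ be the value of that block. By orthogonality and Lemma~\ref{block},
\[ [L : Rv_1 + \dotsb + Rv_m]^2 \, \Delta(L) = \Delta(M_1) \dotsm \Delta(M_s) \leq (w_1 \dotsm w_s)^r, \]
so \eqref{product} gives (iii). Every weight is at least~$1$ by Lemma~\ref{block}, so \eqref{product} also gives
\[ \abs{b_j}_D^k \leq w_j \leq K^{m(m+1)/2}\Delta(L)^m. \]
Each non-zero pairing of two basis vectors is $b_j$ or $\varepsilon b_j^\dag$ for some~$j$. This proves~(iv).
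\end{proof}

\section{Application to the Zilber--Pink conjecture} \label{sec:zp}

This section proves Theorem~\ref{zp}. From the preceding sections it uses only \eqref{minkowski}. The notation $\ll$ hides constants depending only on~$g$.

\subsection{Period matrices and endomorphisms}

Let $\Sg$ be the space of complex symmetric $g \times g$ matrices, $\Hg \subset \Sg$ the Siegel upper half-space, and $\pi \colon \Hg \to \Ag(\CC)$ the quotient map. For $\tau = X + iY \in \Hg$, we identify $\RR^{2g}$ with $\CC^g$ by $(p,q) \mapsto p - \tau q$, so that $A_{\pi(\tau)} = \RR^{2g}/\ZZ^{2g}$.

A real matrix $M = \bigl(\begin{smallmatrix} M_1 & M_2 \\ M_3 & M_4 \end{smallmatrix}\bigr)$ is $\CC$-linear for this structure if and only if it preserves the Lagrangian subspace $\Lambda_\tau = \{(\tau q, q) : q \in \CC^g\}$. In other words, the condition is
\begin{equation} \label{linear}
M_1\tau + M_2 - \tau M_3 \tau - \tau M_4 = 0.
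\end{equation}
The endomorphisms of $A_{\pi(\tau)}$ are the integer solutions~$M$. The polarisation defines the positive definite quadratic form
\[ Q_\tau(p,q) = (p-Xq)^t\,Y^{-1}(p-Xq) + q^tYq. \]
The Rosati involution $\dag$ is the adjoint for $Q_\tau$, and it preserves the endomorphism ring because the polarisation is principal \cite[Chs.\ 5 and~8]{BL04}.

Let $\Fg \subset \Hg$ be Siegel's fundamental domain. For $\tau \in \Fg$, the entries of $X$ are bounded and $Y = U_0^t \diag(y_1, \dotsc, y_g) U_0$, where $U_0$ is upper unitriangular with bounded entries and $1 \ll y_1 \ll \dotsb \ll y_g$ \cite[Ch.~V, sec.~4]{Igu72}. Therefore, in the coordinates $z = (p_g, \dotsc, p_1, q_1, \dotsc, q_g)$,
\begin{equation} \label{siegel}
Q_\tau(z) = \sum_{i=1}^{2g} a_i^2 (Uz)_i^2, \qquad 0 < a_1 \ll a_2 \ll \dotsb \ll a_{2g}.
\end{equation}
Here the $a_i^2$ are $y_g^{-1}, \dotsc, y_1^{-1}, y_1, \dotsc, y_g$. The matrix $U$ is upper unitriangular, and the entries of $U$ and $U^{-1}$ are~$\ll 1$.

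\subsection{The height bound}

\begin{lemma} \label{height}
Let $\tau \in \Fg$ and $R = \End(A_{\pi(\tau)})$. If $R \neq \ZZ$, then $R$ contains a non-scalar matrix whose entries are $\ll \abs{\disc(R)}^g$.
\end{lemma}

\begin{proof}
The quadratic form $\Tr(M^\dag M)$ on $R$ is positive definite and integer-valued, and it gives $R$ covolume $\abs{\disc(R)}^{1/2}$. The rank of $R$ is between $2$ and~$4g^2$, and non-zero elements have length at least~$1$. So \eqref{minkowski} yields a non-scalar $M \in R$ of length $T$ with $1 \leq T \ll \abs{\disc(R)}^{1/2}$.

The element $M^\dag M$ has the same minimal polynomial on $R \otimes \RR$ as on $\RR^{2g}$, where it is positive semi-definite. Its eigenvalues are therefore at most $\Tr(M^\dag M) = T^2$. Thus $M$ and $M^\dag$ have operator norm at most $T$ for~$Q_\tau$.

In the coordinates of \eqref{siegel}, put $P = UMU^{-1}$ and $P' = UM^\dag U^{-1}$. Adjointness and the bound on operator norms give
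\[ a_i^2P_{ij} = a_j^2P'_{ji}, \qquad \abs{P_{ij}},\ \abs{P'_{ij}} \leq Ta_j/a_i. \]
Call $l$ a \defterm{gap} if $a_{l+1} > cTa_l$, where $c \geq 1$ is a large constant depending only on~$g$. For a gap~$l$, the entries of $P'$ in the block $i > l \geq j$ are $\ll 1/c$. As $U$ is upper triangular, the same holds for that block of $M^\dag = U^{-1}P'U$. But $M^\dag$ is an integer matrix, so this block is zero once $c$ is large enough. The same block of $P'$ is then zero, and so $P_{ij} = 0$ whenever $i \leq l < j$.

Consequently, if $P_{ij} \neq 0$, then either $i \geq j$ or there is no gap $l$ with $i \leq l < j$. In both cases $a_j/a_i \ll T^{2g-1}$. So the entries of~$P$, and hence of~$M$, are $\ll T^{2g}$.
\end{proof}

\subsection{Dimensions and monodromy}

\begin{lemma} \label{codim}
Let $M$ be a real non-scalar matrix. The set of $\tau \in \Sg$ satisfying \eqref{linear} has codimension at least $g-1$ at each of its points in~$\Hg$.
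\end{lemma}

\begin{proof}
The group $\Sp_{2g}(\RR)$ is transitive on $\Hg$, and $\gamma\Lambda_\tau = \Lambda_{\gamma\tau}$. After conjugating~$M$, we may therefore take the point to be $\tau = iI$. Then $M_4 = M_1$ and $M_2 = -M_3$, so $\mu = M_1 - iM_3$ is not a real scalar.

Differentiating \eqref{linear} shows that a tangent vector $Z \in \Sg$ satisfies $\mu Z = Z\bar\mu$. By transposing, the same equation holds with $\mu^*$ in place of~$\mu$. So $\nu Z = Z\bar\nu$, where $\nu = \mu$ if $\mu$ is Hermitian and $\nu = \mu - \mu^*$ otherwise. Write $\nu = u \diag(\lambda_1, \dotsc, \lambda_g) u^*$ with $u$ unitary, and $Z = uZ'u^t$. The equation becomes
\[ (\lambda_i - \bar\lambda_j) Z'_{ij} = 0 \quad \text{for all } i, j. \]
In the first case the $\lambda_i$ are real and not all equal, so at least $g-1$ entries $Z'_{ij}$ with $i<j$ vanish. In the second they are purely imaginary with, say, $\lambda_1 \neq 0$. Then $Z'_{jj} = 0$ when $\lambda_j \neq 0$, and $Z'_{1j} = 0$ when $\lambda_j = 0$, which gives $g$ independent conditions.
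\end{proof}

The next lemma is a standard consequence of the theorem of Deligne and Andr\'e \cite[Theorem~1]{And92}. This states that, for a polarised integral variation of Hodge structure on a smooth connected algebraic variety, the connected algebraic monodromy group is normal in the derived group of the generic Mumford--Tate group.

\begin{lemma} \label{dense}
Let $C \subset \Ag$ be an irreducible Hodge generic algebraic curve. Every uncountable subset of $\pi^{-1}(C)$ is Zariski dense in~$\Sg$.
\end{lemma}

\begin{proof}
After adding level structure and normalising, we obtain a smooth irreducible curve $C'$, finite over~$C$, which carries the corresponding abelian scheme. Let $f \colon \tilde C \to \Hg$ be the period map on the universal cover of~$C'$. Then $\pi^{-1}(C)$ is the union of the images of the maps $\gamma f$, for $\gamma \in \Sp_{2g}(\ZZ)$.

The generic Mumford--Tate group is $\GSp_{2g}$, since $C$ is Hodge generic. The monodromy group is infinite, for otherwise $f$ would give a non-constant holomorphic map from an algebraic curve to a bounded domain. As $\Sp_{2g}$ is almost simple, the theorem just quoted shows that the monodromy group is Zariski dense in $\Sp_{2g}$.

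View $\Sg$ as an open subset of the Lagrangian Grassmannian via $\tau \mapsto \Lambda_\tau$. The Zariski closure of $\gamma f(\tilde C)$ is stable under a conjugate of the monodromy group, hence under $\Sp_{2g}(\CC)$. So it is the whole Grassmannian. Now if a polynomial $h$ vanishes on an uncountable subset of $\pi^{-1}(C)$, then some $h \circ \gamma f$ has uncountably many zeros on $\tilde C$. It therefore vanishes identically, and so $h = 0$.
\end{proof}

\subsection{Proof of Theorem~\ref{zp}}

We use two results from o-minimality. The restriction of $\pi$ to $\Fg$ is definable in $\RR_{\mathrm{an,exp}}$, by Peterzil and Starchenko \cite{PS13}. The second result is a special case of the counting theorem of Habegger and Pila.

\begin{theorem}[{\cite[Corollary~7.2]{HP16}}] \label{counting}
Let $\mathcal{Z} \subset \RR^a \times \RR^b$ be definable in $\RR_{\mathrm{an,exp}}$ and let $\eta > 0$. There is a constant $c$ with the following property. Suppose that $H \geq 1$, and that more than $cH^\eta$ different values of $z$ occur among the points $(y,z) \in \mathcal{Z}$ with $y \in \QQ^a$ of height at most~$H$. Then there is a continuous path $t \mapsto (y(t),z(t))$ in $\mathcal{Z}$, for $0 \leq t \leq 1$, with $y$ semialgebraic and $z$ non-constant.
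\end{theorem}

\begin{proof}[Proof of Theorem~\ref{zp}]
Consider the definable set
\[ \mathcal{Z} = \{ (M,\tau) \in \rM_{2g}(\RR) \times \Fg : M \text{ is non-scalar},\ \pi(\tau) \in C,\ \text{\eqref{linear} holds} \}. \]
We claim that it contains no path $(M(t),\tau(t))$ as in Theorem~\ref{counting}.

Suppose that it does. The Zariski closure $B \subset \rM_{2g}(\CC)$ of the set of matrices $M(t)$ has dimension at most~$1$. The path lies in the algebraic subset of $B \times \Sg$ defined by \eqref{linear}. Some irreducible component $I$ of this subset contains points of the path with uncountably many different values of~$\tau$. By Lemma~\ref{dense}, $I$ dominates $\Sg$, so $\dim I \geq \dim \Sg$. On the other hand, Lemma~\ref{codim} bounds the local dimension of the fibre of $I \to B$ at any of these points. This gives
\[ \dim I \leq 1 + \dim \Sg - (g-1) < \dim \Sg, \]
because $g \geq 3$. The contradiction proves the claim.

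For $N \geq 1$, let $n(N)$ be the number of $s \in C(\CC)$ with $\End(A_s) \neq \ZZ$ and $\abs{\disc(\End(A_s))} \leq N$. By Lemma~\ref{height}, each such $s$ gives a point $(M,\tau) \in \mathcal{Z}$ with $\pi(\tau) = s$, where $M$ is an integer matrix of height $\ll N^g$. Apply Theorem~\ref{counting} with $\eta = c_2/2g$. In view of the claim, there is a constant $c_3$ such that
\[ n(N) \leq c_3N^{c_2/2} \quad \text{for all } N \geq 1. \]

Finally, let $s \in C \cap \Sigma$ and $N = \abs{\disc(\End(A_s))}$. The conjugates of $s$ over $F$ lie on $C$ and have isomorphic endomorphism rings. Hence $c_1N^{c_2} \leq n(N) \leq c_3N^{c_2/2}$. So $N$ is at most a constant $N_0 \geq 1$ independent of~$s$, and $C \cap \Sigma$ has at most $n(N_0) < \infty$ elements.
\end{proof}

\end{document}
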